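\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Small Faithful Modules for Filiform Lie Algebras of Witt Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burde, Eick and de Graaf introduced a family of filiform Lie algebras $\f_n$ of dimension $n$ as conjectural counterexamples to Milnor's question in every dimension $n\geq 13$. Their experiments suggested that the least dimension $\mu(\f_n)$ of a faithful module is polynomial in $n$, while the published upper bounds grow like $e^{c\sqrt n}$. We prove that $\mu(\f_n)\leq n+6$, which is within $6$ of the optimum. For $n\geq16$ the same bound holds for every filtered deformation of the truncated Witt algebra. We also bound $\mu(\g)-\dim\g$ for deformations of truncations of more general graded Lie algebras in terms of their third cohomology.
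\end{abstract}

\tableofcontents

\section{Introduction}

By Ado's theorem, a finite-dimensional Lie algebra $\g$ has a faithful finite-dimensional module. The least dimension $\mu(\g)$ of such a module is hard to estimate, and it is of geometric interest because a left-invariant affine structure on the corresponding Lie group forces $\mu(\g)\leq \dim\g+1$. Benoist \cite{Benoist} and Burde and Grunewald \cite{BG} answered a question of Milnor \cite{Milnor} on such structures by finding nilpotent Lie algebras which violate this inequality. Their examples are \textbf{\emph{filiform}}, that is, of dimension $n$ and nilpotency class $n-1$.

It is natural to ask by how much the inequality fails for examples of this kind. Burde, Eick and de Graaf \cite{BEG} defined a filiform Lie algebra $\f_n$ for each $n\geq 13$ and conjectured that $\mu(\f_n)>n+1$. They also computed faithful modules for small $n$, and these experiments led them to suggest that $\mu(\f_n)$ is polynomial in $n$. The best upper bound that we know in the literature is due to Burde and Moens \cite[Proposition 4.5]{BM}. If a filiform algebra of dimension $n$ has an abelian ideal of dimension $b$, then it has a faithful module of dimension
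\[
b+\sum_{j=0}^{n-2}p_{n-1-b}(j),
\]
where $p_m(j)$ counts the partitions of $j$ with parts at most $m$. For $\f_n$ the largest possible $b$ is about $n/2$, so this bound grows like $e^{c\sqrt n}$.

In this paper we settle the question of the growth of $\mu(\f_n)$. It is not only polynomial: we have
\[
n\leq \mu(\f_n)\leq n+6\qquad\text{for all }n\geq 13,
\]
see Theorem \ref{thm::six}. For $n\geq 16$ the same holds for every filtered deformation of the $n$-dimensional truncation of the positive Witt algebra, of which $\f_n$ is one.

The boundedness of $\mu(\g)-\dim\g$ has a general explanation. Our starting point is Burde's notion of an affine cohomology class \cite{Burde}: a $2$-cocycle which does not vanish on the center yields a faithful module of dimension $\dim \g+1$. A deformation can destroy such a cocycle, but the obstruction lies in the third cohomology of the underlying graded algebra. When this cohomology has bounded weight, the obstruction can be removed by attaching a piece of bounded size to the module, see Theorem \ref{thm::general}. As a consequence we obtain a polynomial bound for all filiform Lie algebras of Witt type, whatever the degrees of their generators, see Corollary \ref{cor::Wk}. We do not obtain a polynomial bound for arbitrary filiform Lie algebras, nor do we prove the conjectured lower bound $\mu(\f_n)>n+1$.

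Section \ref{sect::setup} fixes the notation and recalls the two results on the cohomology of the Witt algebra that we use. The general bound is proved in Section \ref{sect::general} and the bound $n+6$ in Section \ref{sect::six}; these two sections are independent of each other. Section \ref{sect::comments} discusses what is left open.

\section{Background and set up}\label{sect::setup}

Throughout, $\K$ is a field of characteristic zero.

\subsection{Filtered deformations}

By a graded Lie algebra we mean a Lie algebra $\LL=\bigoplus_{i\geq 1}\LL_i$ with finite-dimensional components. Its \textbf{\emph{truncation}} $\LL(n)$ is the quotient of $\LL$ by the components of degree larger than $n$. We identify its underlying space with $\LL_1\oplus\cdots\oplus\LL_n$ and write $[\ ,\ ]_0$ for its bracket.

\begin{defi}
Let $m\geq1$. A \textbf{deformation of $\LL(n)$ of order at least $m$} is a Lie algebra $\g$ with the same underlying space as $\LL(n)$, such that
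\[
[a,b]-[a,b]_0\in\bigoplus_{l\geq i+j+m}\LL_l\qquad\text{for all }a\in\LL_i,\ b\in \LL_j .
\]
When no order is mentioned, $m=1$.
\end{defi}

A deformation is nilpotent, so each of its nonzero ideals meets its center. Hence a module is faithful as soon as it is faithful on the center. If $z$ is central in $\g$, then its component of lowest degree is central in $\LL(n)$. In particular, if the center of $\LL(n)$ is $\LL_n$, then the center of $\g$ is $\LL_n$ too.

\begin{example}\label{eg::witt}
For $k\geq 1$, let $L_k$ be the Lie algebra with basis $e_k,e_{k+1},\ldots$, where $e_i$ has degree $i$, and with bracket
\[
[e_i,e_j]=(j-i)e_{i+j}.
\]
The algebra $L_1$ is the positive Witt algebra. For $k\geq 2$ we put $W^k=\K e_1\oplus L_k$, so that $W^2=L_1$. If $n>k$, every deformation of $W^k(n)$ is filiform of dimension $n-k+2$, with center $\K e_n$. We call these deformations the filiform Lie algebras \textbf{\emph{of Witt type}}.
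\end{example}

\begin{example}\label{eg::fn}
The algebra $\f_n$ of \cite{BEG} has a basis $x,y_2,\ldots,y_n$ with $[x,y_i]=y_{i+1}$, where $y_{n+1}=0$. Its bracket is determined by the constants in
\[
[y_l,y_{l+1}]=\sum_s\alpha_{l,s}\,y_s
\]
through the recursion $[y_i,y_{j+1}]=[x,[y_i,y_j]]-[y_{i+1},y_j]$. These constants are
\[
\alpha_{l,2l+1}=\frac{6\,(l-2)!\,(l-1)!}{(2l-1)!},
\]
together with $\alpha_{3,n-4}$, $\alpha_{4,n-2}$ and, for $n=13$, $\alpha_{4,n}$, whose values we will not need. All the others are zero.

The displayed constants are those of $L_1(n)$ in the basis $x=e_1$, $y_i=6(i-2)!\,e_i$. The recursion is linear, and a constant $\alpha_{l,s}$ only contributes terms which raise the degree by $s-2l-1$. Therefore $\f_n$ is a deformation of $L_1(n)$ of order at least $n-11$.
\end{example}

\begin{remark}\label{rem::lower}
It is well known that $\mu(\g)\geq n$ if $\g$ is filiform of dimension $n\geq3$. Indeed, after extending scalars, the center acts nontrivially on one of the generalized weight spaces of a faithful module. On this space $\g$ acts by a character plus strictly triangular matrices. The center is spanned by a bracket of length $n-1$, so some product of $n-1$ of these matrices is nonzero.
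\end{remark}

\subsection{Weights of cochains}

A cochain on $\LL$ or $\LL(n)$ with trivial coefficients has \textbf{\emph{weight}} $w$ if it vanishes on all tuples of homogeneous elements whose degrees do not add up to $w$. It has weight at most $w$ if it is a sum of cochains of weights at most $w$. We write $H^q(\LL)_w$ for the part of weight $w$ of the cohomology with coefficients in $\K$. In weights at most $n$, the cochain complexes of $\LL$ and $\LL(n)$ coincide.

The differential of a deformation $\g$ of $\LL(n)$ is $d=d_0+d_1$, where $d_0$ is the differential of $\LL(n)$ and preserves the weight, while $d_1$ strictly lowers it. If the order is at least $m$, then $d_1$ lowers the weight by at least $m$. We will apply the following standard observation several times.

\begin{lemma}\label{lem::weights}
Let $C^q=\bigoplus_{w\geq0}C^q_w$ be a complex with differential $d=d_0+d_1$, where $d_0$ preserves the weight $w$ and $d_1$ strictly lowers it.
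\begin{enumerate}
\item Let $s\geq -1$, and suppose that $H^q(C,d_0)_w=0$ for $s<w\leq m$. Then every $d$-cocycle $J\in C^q$ of weight at most $m$ can be written $J=d\beta+J'$, with $\beta$ of weight at most $m$ and $J'$ of weight at most $s$. If $s=-1$, then $J'=0$.
\item The classes in $H^q(C,d)$ of the cocycles of weight at most $m$ form a space of dimension at most $\sum_{w\leq m}\dim H^q(C,d_0)_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_w$ be the space of $d$-cocycles in $C^q$ of weight at most $w$. The component of weight $w$ of an element of $Z_w$ is a $d_0$-cocycle, which gives a linear map $Z_w\to H^q(C,d_0)_w$. If $J$ is in its kernel, then this component is $d_0\beta$ with $\beta\in C^{q-1}_w$, and $J-d\beta\in Z_{w-1}$. Both statements follow by induction on $m$.
\end{proof}

\subsection{Cohomology of the Witt algebra}

The first result that we quote is Goncharova's theorem \cite{Goncharova}. The weights can be read off from the description of a basis by partitions in \cite{GFF,Weinstein}.

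\begin{theo}\label{thm::goncharova}
For $k,q\geq1$, the space $H^q(L_k)$ has dimension $\binom{q+k-1}{k-1}+\binom{q+k-2}{k-1}$, and it is concentrated in the weights $w$ such that
\[
kq+\tfrac32q(q-1)\leq w\leq 2kq+\tfrac32q(q-1).
\]
In particular, $\dim H^2(L_2)=5$ and $H^3(L_2)_w=0$ for $w\leq 14$.
\end{theo}

The second one, due to Millionshchikov \cite{Millionshchikov}, concerns adjoint coefficients.

\begin{theo}\label{thm::millionshchikov}
For $n\geq16$, the part of $H^2(L_1(n),L_1(n))$ represented by cochains which raise the degree has dimension five. It has a basis of classes which raise the degree by $n-11,n-10,\ldots,n-7$ respectively.
\end{theo}

\begin{remark}\label{rem::normal}
It follows that for $n\geq16$ every deformation of $L_1(n)$ is isomorphic to one of order at least $n-11$. Indeed, suppose that a deformation has order at least $m$, with $m<n-11$. The part of its bracket which raises the degree by exactly $m$ is a cocycle, hence the coboundary of a linear map $\beta$ raising the degree by $m$. Transporting the bracket by $\mathrm{id}\pm\beta$, with the appropriate sign, gives a deformation of order at least $m+1$.
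\end{remark}

\section{Faithful modules and the third cohomology}\label{sect::general}

We write $U(\LL)_{\leq s}$ for the sum of the components of degree at most $s$ of the enveloping algebra of $\LL$.

\begin{theo}\label{thm::general}
Let $\LL$ be a graded Lie algebra such that $H^3(\LL)_w=0$ for all $w>s$, where $s\geq0$. Let $n$ be such that $\LL_n\neq0$, the center of $\LL(n)$ is $\LL_n$, and no nonzero element of $\LL_n$ commutes with $\LL_1$ in $\LL$. Then every deformation $\g$ of $\LL(n)$ satisfies
\[
\mu(\g)\leq\dim\g+\dim\LL_{n+1}\cdot\dim U(\LL)_{\leq s}.
\]
\end{theo}

The proof uses the truncations of the enveloping algebra which go back to Birkhoff \cite{Birkhoff}. Choose an ordered homogeneous basis of $\LL(n)$. The Poincar\'e--Birkhoff--Witt monomials identify $U(\g)$ with $U(\LL(n))$ as a graded vector space. Under this identification, the product of $U(\g)$ is that of $U(\LL(n))$ plus terms of higher degree.

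Let $O=\bigoplus_{j\geq0}O_j$ be the graded dual of $U(\g)$. It is a $\g$-module by $(x\cdot f)(u)=f(ux)$. An element of degree $i$ maps $O_j$ into $O_{\leq j-i}$. Thus each $O_{\leq j}$ is a submodule, and $O_0=\K$ is the trivial module.

Consider the complex
\[
C^q(\g,\Hom(\g,O))=\Hom(\Lambda^q\g\otimes\g,\,O),
\]
with differential $\delta$. We say that a cochain in it has weight $w$ if, for each $j$, it maps the elements of total degree $j$ into $O_{w-j}$.

\begin{lemma}\label{lem::acyclic}
Every cocycle of weight at most $s$ in $C^2(\g,\Hom(\g,O))$ is the coboundary of a cochain of weight at most $s$.
\end{lemma}

\begin{proof}
The differential is the sum of a part $\delta_0$ which preserves the weight and a part which lowers it, and $\delta_0$ is the differential of the same complex for $\mathfrak a=\LL(n)$. Let $P_\bullet=U(\mathfrak a)\otimes\Lambda^\bullet\mathfrak a\otimes\mathfrak a$ be the standard free resolution of the adjoint module of $\mathfrak a$. In weight $w$, the complex with differential $\delta_0$ is the linear dual of the part of degree $w$ of $P_\bullet$. Hence it is exact in positive cohomological degrees, and we conclude by the first part of Lemma \ref{lem::weights}, with lower bound $-1$.
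\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::general}]
Put $Z=\LL_{n+1}$, regarded as a trivial $\g$-module. It is nonzero by hypothesis.

Suppose first that $n<s$. The elements of degree larger than $n$ span an ideal of $U(\g)$. The quotient is a faithful $\g$-module, since $\g$ injects into it, and it has dimension $\dim U(\LL)_{\leq n}$. This proves the bound in this case, so from now on $n\geq s$.

Let $\omega_0\in C^2(\g,Z)$ be given by the component of degree $n+1$ of the bracket of $\LL$. It has weight $n+1$. It defines the central extension $\LL(n+1)$ of $\LL(n)$, so $d_0\omega_0=0$. Hence $d\omega_0$ is a cocycle of weight at most $n$. For $s<w\leq n$ we have $H^3(\LL(n))_w=H^3(\LL)_w=0$. By Lemma \ref{lem::weights}, there is a cochain $\beta$ of weight at most $n$ such that
\[
\omega=\omega_0-\beta\qquad\text{has $d\omega$ of weight at most $s$.}
\]

We now identify $Z$ with the submodule $O_0\otimes Z$ of $O\otimes Z$, and view $\omega$ as the cochain $x\mapsto\omega(x,\cdot)$ in $C^1(\g,\Hom(\g,O\otimes Z))$. Since $\g$ acts trivially on $Z$,
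\[
(\delta\omega)(x,y)(v)=\omega(x,[y,v])-\omega(y,[x,v])-\omega([x,y],v)=d\omega(x,y,v).
\]
So $\delta\omega$ is a cocycle of weight at most $s$. Applying Lemma \ref{lem::acyclic} to each of its coordinates in a basis of $Z$, we obtain $\delta\omega=\delta\gamma$ with $\gamma$ of weight at most $s$. In particular $\gamma$ takes its values in the submodule $N=O_{\leq s}\otimes Z$. Then $c=\omega-\gamma$ is a $1$-cocycle with values in $\Hom(\g,N)$, which is exactly the condition for
\[
x\cdot(v,m)=\bigl([x,v],\ c(x)(v)+x\cdot m\bigr)
\]
to define a $\g$-module structure on $\g\oplus N$. The dimension of this module is at most the claimed bound.

It remains to check faithfulness. Let $z$ be a nonzero element of the center $\LL_n$ of $\g$, and choose $v\in\LL_1$ which does not commute with $z$ in $\LL$. The pair $(z,v)$ has total degree $n+1$, whereas $\beta$ and $\gamma$ have weight at most $n$. Therefore
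\[
z\cdot(v,0)=(0,\omega_0(z,v))\neq0.\qedhere
\]
\end{proof}

Note that we did not need to know anything about which deformations exist.

\begin{cor}\label{cor::Wk}
There is an absolute constant $C$ such that, for all $n>k\geq2$, every deformation $\g$ of $W^k(n)$ satisfies
\[
\mu(\g)\leq\dim\g+Ck^6\qquad\text{and}\qquad\mu(\g)\leq (C+1)(\dim\g)^6 .
\]
\end{cor}

\begin{proof}
As $L_k$ is an ideal of codimension one in $W^k$, the Hochschild--Serre spectral sequence gives an exact sequence
\[
H^2(L_k)_{w-1}\longrightarrow H^3(W^k)_w\longrightarrow H^3(L_k)_w .
\]
By Theorem \ref{thm::goncharova} we may take $s=6k+9$. The other hypotheses of Theorem \ref{thm::general} hold because $[e_1,e_i]\neq0$ for $i\geq2$, and each component of $W^k$ has dimension at most one.

Consider a basis monomial $e_1^ae_{k+r_1}\cdots e_{k+r_j}$ of degree at most $6k+9$. It satisfies
\[
a+r_1+\cdots+r_j\leq(6-j)k+9 .
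\]
For $j\leq5$ there are $O(k^{j+1})$ such monomials. For $j\geq6$ their number is bounded independently of $k$, since $j\leq 10$ and the right-hand side is at most $9$. This gives the first inequality.

If $n\geq2k$ then $k\leq\dim\g$, and the second inequality follows. If $n<2k$, then the ideal $\h$ spanned by $e_k,\ldots,e_n$ is abelian. Let $e_1$ act on $\h\oplus\K$ by $(v,t)\mapsto([e_1,v],0)$, and let $a\in\h$ act by $(v,t)\mapsto(ta,0)$. This is a faithful module of dimension $\dim\g$.
\end{proof}

\begin{example}\label{eg::684}
For $L_1$ we can take $s=15$, and $\dim U(L_1)_{\leq15}=684$ is the number of partitions of the integers from $0$ to $15$. Hence $\mu(\g)\leq n+684$ for every $n\geq3$ and every deformation $\g$ of $L_1(n)$.
\end{example}

\begin{example}
Let $\LL$ be the positive nilpotent part of an affine Kac--Moody algebra, with its principal grading. It is generated by $\LL_1$, it has trivial center, and its components have bounded dimension. By the theorem of Garland and Lepowsky \cite{GL}, $H^3(\LL)$ is finite-dimensional. So $\mu(\g)-\dim\g$ is bounded, independently of $n$, over all deformations $\g$ of the truncations $\LL(n)$.
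\end{example}

\section{Deformations of the truncated Witt algebra}\label{sect::six}

We now replace the constant of Example \ref{eg::684} by $6$. The idea is to look for the cocycle on an ideal of codimension one. There the obstruction disappears altogether, and the cost of coming back to $\g$ is controlled by the second cohomology of the ideal.

\subsection{Cocycles on an ideal of codimension one}

Let $\g=\K x\oplus\h$ be a nilpotent Lie algebra, where $\h$ is an ideal. For $\varphi\in C^2(\h,\K)$ we put
\[
(\theta\varphi)(a,b)=\varphi([x,a],b)+\varphi(a,[x,b]).
\]
The operator $\theta$ is nilpotent. It preserves cocycles and coboundaries, because $\operatorname{ad}x$ is a derivation of $\h$.

\begin{prop}\label{prop::codim one}
Suppose that the center of $\g$ is spanned by an element $z\in\h$. Let $\omega$ be a $2$-cocycle on $\h$ with $\omega(z,\h)\neq0$, and let $r$ be the dimension of the span of the classes $[\theta^j\omega]$, $j\geq0$, in $H^2(\h,\K)$. Then $\mu(\g)\leq\dim\h+r$.
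\end{prop}

\begin{proof}
Coboundaries vanish on $z$, so $r\geq1$. Since $\theta$ is nilpotent, $[\theta^r\omega]=0$. Thus there is a linear form $\alpha$ on $\h$ with $(\theta^r\omega)(a,b)=\alpha([a,b])$.

Let $N$ be a vector space with basis $m_0,\ldots,m_{r-1}$. Let $\widehat\h=\h\oplus N$ be the central extension of $\h$ defined by the cocycle
\[
c(a,b)=\sum_{j=0}^{r-1}(\theta^j\omega)(a,b)\,m_j .
\]
We define a linear map $D$ on $\widehat\h$ by
\[
D(a)=[x,a]+\alpha(a)\,m_{r-1}\quad(a\in\h),\qquad D(m_j)=m_{j-1},
\]
with $m_{-1}=0$. For $a,b\in\h$, their bracket in $\widehat\h$ is $[a,b]+c(a,b)$, and
\begin{align*}
D\bigl([a,b]+c(a,b)\bigr)&=[x,[a,b]]+\alpha([a,b])\,m_{r-1}+\sum_{j=1}^{r-1}(\theta^j\omega)(a,b)\,m_{j-1}\\
&=[x,[a,b]]+\sum_{j=0}^{r-1}(\theta^{j+1}\omega)(a,b)\,m_j\\
&=[[x,a],b]+c([x,a],b)+[a,[x,b]]+c(a,[x,b]).
\end{align*}
As $N$ is central and stable under $D$, this shows that $D$ is a derivation of $\widehat\h$.

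The adjoint action of $\widehat\h$ on itself factors through $\h$, and $[D,\operatorname{ad}a]=\operatorname{ad}[x,a]$ for $a\in\h$. Letting $x$ act by $D$ therefore makes $\widehat\h$ a $\g$-module. For $v\in\h$ we have $z\cdot v=c(z,v)$, whose coefficient on $m_0$ is $\omega(z,v)$. So $z$ acts nontrivially, and the module is faithful.
\end{proof}

\subsection{The bound $n+6$}

\begin{prop}\label{prop::six}
Let $n\geq3$, and let $\g$ be a deformation of $L_1(n)$ of order at least $\max(1,n-12)$. Then $\mu(\g)\leq n+6$.
\end{prop}

\begin{proof}
We take $x=e_1$, and we let $\h$ be the span of $e_2,\ldots,e_n$. This is an ideal of $\g$, and it is a deformation of $L_2(n)$ of order at least $\max(1,n-12)$. The center of $\g$ is spanned by $z=e_n$.

A cochain on $L_2$ with at least two arguments and of weight at most $n+2$ only involves $e_2,\ldots,e_n$. Consequently, the complexes of $L_2$ and $L_2(n)$ coincide in cohomological degrees at least $2$ and weights at most $n+2$. This has two consequences. First, by Theorem \ref{thm::goncharova},
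\begin{equation}\label{eq::vanishing}
H^3(L_2(n))_w=0\qquad\text{for }w\leq\min(14,n+1).
\end{equation}
Second, the cochain
\[
\omega_0(e_i,e_j)=\begin{cases}j-i&\text{if }i+j=n+2,\\0&\text{otherwise,}\end{cases}
\]
which is a coboundary of weight $n+2$ on $L_2$, satisfies $d_0\omega_0=0$ on $L_2(n)$.

Hence $d\omega_0=d_1\omega_0$ is a cocycle on $\h$ of weight at most
\[
n+2-\max(1,n-12)=\min(14,n+1).
\]
By \eqref{eq::vanishing} and the first part of Lemma \ref{lem::weights}, $d\omega_0=d\beta$ for some $\beta$ of weight at most $n+1$. Then $\omega=\omega_0-\beta$ is a cocycle on $\h$ of weight at most $n+2$, and
\[
\omega(e_n,e_2)=\omega_0(e_n,e_2)=2-n\neq0 .
\]

The operator $\theta$ strictly lowers the weight, so $\theta^j\omega$ has weight at most $n$ for all $j\geq2$. By the second part of Lemma \ref{lem::weights} and Theorem \ref{thm::goncharova}, the classes of the cocycles of weight at most $n$ on $\h$ form a space of dimension at most
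\[
\sum_{w\leq n}\dim H^2(L_2(n))_w=\sum_{w\leq n}\dim H^2(L_2)_w\leq5 .
\]
Adding $[\omega]$ and $[\theta\omega]$, we see that the classes $[\theta^j\omega]$ span a space of dimension $r\leq7$. Proposition \ref{prop::codim one} gives $\mu(\g)\leq(n-1)+7$.
\end{proof}

\begin{theo}\label{thm::six}
For all $n\geq13$,
\[
n\leq\mu(\f_n)\leq n+6 .
\]
The same inequalities hold for every deformation of $L_1(n)$ when $3\leq n\leq13$ or $n\geq16$.
\end{theo}

\begin{proof}
The lower bound is Remark \ref{rem::lower}. For the upper bound we check the hypothesis of Proposition \ref{prop::six}. It holds for $\f_n$ by Example \ref{eg::fn}. It holds for every deformation when $n\leq13$. When $n\geq16$ it holds up to isomorphism, by Remark \ref{rem::normal}.
\end{proof}

The statement about $\f_n$ uses Theorem \ref{thm::goncharova} only. For $n=14$ and $n=15$, the deformations which are not covered by Proposition \ref{prop::six} still satisfy the bound of Example \ref{eg::684}.

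\section{Comments on other filiform Lie algebras}\label{sect::comments}

Theorem \ref{thm::six} leaves seven possible values for $\mu(\f_n)$, and the conjecture of Burde, Eick and de Graaf would leave five. Whichever is correct, $\mu(\f_n)/n$ tends to $1$. More generally, Theorem \ref{thm::general} shows that $\mu(\g)-\dim\g$ cannot be made unbounded by deforming longer and longer truncations of one graded algebra satisfying its hypotheses, if the components of that algebra have bounded dimension.

Not every filiform Lie algebra is of Witt type. Barron, Kerner and Tvalavadze \cite{BKT}, following a question of Millionshchikov, conjecture that an infinite-dimensional graded Lie algebra of maximal class generated in degrees $1$ and $k$ is either $W^k$ or one of two solvable algebras. Corollary \ref{cor::Wk} treats all deformations of the truncations of the first of these three. Our method does not cover all the remaining cases. For instance, the algebra whose only nonzero brackets are $[e_1,e_i]=e_{i+1}$, $i\geq2$, has third cohomology in arbitrarily large weights \cite{FM}, so Theorem \ref{thm::general} does not apply to it. We do not know whether $\mu$ is polynomially bounded on the class of all filiform Lie algebras.

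\begin{thebibliography}{99}

\bibitem{BKT} T. Barron, D. Kerner, and M. Tvalavadze, \emph{On varieties of Lie algebras of maximal class}, Canad. J. Math. \textbf{67} (2015), 55--89, arXiv:1403.5793.

\bibitem{Benoist} Y. Benoist, \emph{Une nilvari\'et\'e non affine}, J. Differential Geom. \textbf{41} (1995), 21--52.

\bibitem{Birkhoff} G. Birkhoff, \emph{Representability of Lie algebras and Lie groups by matrices}, Ann. of Math. \textbf{38} (1937), 526--532.

\bibitem{Burde} D. Burde, \emph{Affine cohomology classes for filiform Lie algebras}, Contemp. Math. \textbf{262} (2000), 159--170, arXiv:2601.09466.

\bibitem{BEG} D. Burde, B. Eick, and W. de Graaf, \emph{Computing faithful representations for nilpotent Lie algebras}, J. Algebra \textbf{322} (2009), 602--612, arXiv:0807.2345.

\bibitem{BG} D. Burde and F. Grunewald, \emph{Modules for certain Lie algebras of maximal class}, J. Pure Appl. Algebra \textbf{99} (1995), 239--254.

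\bibitem{BM} D. Burde and W. A. Moens, \emph{Faithful Lie algebra modules and quotients of the universal enveloping algebra}, J. Algebra \textbf{325} (2011), 440--460, arXiv:1006.2062.

\bibitem{FM} A. Fialowski and D. V. Millionschikov, \emph{Cohomology of graded Lie algebras of maximal class}, J. Algebra \textbf{296} (2006), 157--176, arXiv:math/0412325.

\bibitem{GL} H. Garland and J. Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem{GFF} I. M. Gelfand, B. L. Feigin, and D. B. Fuks, \emph{Cohomologies of infinite-dimensional Lie algebras and Laplace operators}, Funct. Anal. Appl. \textbf{12} (1978), 243--247.

\bibitem{Goncharova} L. V. Goncharova, \emph{The cohomologies of Lie algebras of formal vector fields on the line}, Funct. Anal. Appl. \textbf{7} (1973), 91--97 and 194--203.

\bibitem{Millionshchikov} D. V. Millionshchikov, \emph{Deformations of filiform Lie algebras and symplectic structures}, Proc. Steklov Inst. Math. \textbf{252} (2006), 182--204.

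\bibitem{Milnor} J. Milnor, \emph{On fundamental groups of complete affinely flat manifolds}, Adv. Math. \textbf{25} (1977), 178--187.

\bibitem{Weinstein} F. V. Weinstein, \emph{Filtering bases: a tool to compute cohomologies of abstract subalgebras of the Witt algebra}, Adv. Soviet Math. \textbf{17} (1993), 155--216.

\end{thebibliography}

\end{document}
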